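\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Heis}{\mathrm{Heis}}
\numberwithin{equation}{section}

\begin{document}

\title{$K$-theory of nilmanifolds\\
{\large Differentials from primes that do not split}}
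\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $K$-theory of a torus is isomorphic to its integral cohomology. By computations of Lee and Packer \cite{LP96} and of Aslaksen, Lee and Packer \cite{ALP99}, the same holds for the integer Heisenberg manifolds, torsion included. We show that it fails for nilmanifolds in general, at every prime and already in step two. For the Heisenberg group in $2n+1$ variables over the integers of a number field, and for an unramified prime $p$, the two theories agree at $p$ if and only if $p$ splits completely or $n\leq 2p-2$. The Atiyah--Hirzebruch spectral sequences of these manifolds have arbitrarily long differentials. For quadratic fields we show that, away from $2$, the $K$-theory is instead the cohomology of another nilmanifold, obtained by T-duality.
\end{abstract}

\noindent
MSC classification 2020: 55N15, 55T25, 22E25, 20J06, 46L80.\\
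Subject classification: Algebraic Topology.

\tableofcontents

\section{Introduction}

A nilmanifold is the quotient of a simply connected nilpotent Lie group by a lattice. Its real cohomology is the cohomology of the Lie algebra \cite{Nom54}, and its complex $K$-theory is, up to a shift in degree, the $K$-theory of the $C^*$-algebra of the lattice \cite{Ros84}. The Chern character identifies $K$-theory with cohomology over the rationals, so what remains to be understood is the torsion.

Tori have no torsion. The next case is that of the integer Heisenberg manifolds, whose cohomology was computed by Lee and Packer \cite{LP96} and whose $K$-theory was computed by Aslaksen, Lee and Packer \cite{ALP99}. Torsion of every order appears as the dimension grows, and yet the two answers agree. This leaves open the general question: {\it is the $K$-theory of a nilmanifold always isomorphic to its integral cohomology?} A positive answer would force the Atiyah--Hirzebruch spectral sequence of every nilmanifold to collapse.

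Two neighbouring problems have been studied. Deeley \cite{Dee23} found flat manifolds whose $K$-theory has less torsion than their cohomology, but the only flat nilmanifolds are tori. In Floer homology one meets the similar problem of comparing two integral versions of the twisted cohomology of a torus, see Jabuka and Mark \cite{JM08} and Lin and Miller Eismeier \cite{LME24}. We know of no earlier example of a nilmanifold with a nonzero Atiyah--Hirzebruch differential.

Here we answer the question in the negative. It is enough to replace $\Z$, in the definition of the Heisenberg group, by the ring of integers of any other number field and to take the dimension large. At an unramified prime $p$ we obtain a complete criterion. The cohomology groups at $p$ depend on the field only through its degree, and they contain torsion exactly when $n\geq 2p-1$, where $2n+1$ is the number of variables. In that range $K$-theory agrees with cohomology at $p$ if $p$ splits completely, and has strictly less $p$-torsion otherwise. Taking primes of large residue degree, we find that there is no page at which the spectral sequences of all two-step nilmanifolds degenerate. We also find two-step nilmanifolds with integral homology classes that cannot be represented by manifolds.

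The mechanism is the following. Our manifolds are principal torus bundles over tori. Pulling back to the total space kills the Euler classes $\varepsilon$ in cohomology, and the classes $e^{\varepsilon}-1$ in $K$-theory. After extending scalars, there is a summand of the cohomology of the base on which all Euler classes act as multiples $\lambda\omega$ of one class $\omega$. In cohomology they then impose one relation. In $K$-theory they impose the relations $e^{\lambda\omega}-1$, and the more values $\lambda$ takes modulo $p$, the more these kill.

T-duality gives a geometric meaning to these exponentials. It trades Euler classes for a flux, and a second T-duality in other directions trades the flux for the monodromy of a new nilmanifold. For quadratic fields we prove that, away from $2$, the $K$-theory of the Heisenberg manifold is the cohomology of this new space.

The plan of the paper is the following. Section \ref{sec:heisenberg} introduces the manifolds and their Euler classes, and Section \ref{sec:ahss} collects what we need about the spectral sequence. In Section \ref{sec:cohomology} we compute the cohomology (Theorem \ref{theo:cohomology}) and locate its torsion. In Section \ref{sec:existence} we show that some of this torsion is hit by differentials (Theorem \ref{theo:existence}), and in Section \ref{sec:comparison} we prove the criterion above (Theorem \ref{theo:comparison}). Section \ref{sec:examples} contains examples. Section \ref{sec:dual} describes the $K$-theory by means of T-duality (Theorem \ref{theo:dual}).

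\section{Heisenberg manifolds}\label{sec:heisenberg}

We write $K^\bullet=K^0\oplus K^1$ for complex $K$-theory and $\Z_p$ for the $p$-adic integers. If $Z$ is a free abelian group we let $Z^*=\Hom(Z,\Z)$. All our nilmanifolds come from bilinear maps.

\begin{definition}
Let $X$, $Y$, $Z$ be finitely generated free abelian groups and let $b\colon X\times Y\to Z$ be bilinear. The group $\Gamma_b$ is the set $X\times Y\times Z$ with product
\[(x,y,z)(x',y',z')=(x+x',\,y+y',\,z+z'+b(x,y')).\]
The same formula defines a Lie group $G_b$ on $(X\oplus Y\oplus Z)\otimes\R$. The \emph{nilmanifold of $b$} is $N_b=\Gamma_b\backslash G_b$.
\end{definition}

The manifold $N_b$ is closed, parallelisable and aspherical, so its cohomology is that of $\Gamma_b$. It is a principal torus bundle $\pi\colon N_b\to B$ over the torus $B$ with fundamental group $X\oplus Y$. For $\chi\in Z^*$, let $\varepsilon_\chi\in H^2(B;\Z)$ be the class of the group cocycle
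\[w_\chi\big((x,y),(x',y')\big)=\chi(b(x,y')).\]
Up to an overall sign, these are the Euler classes of $\pi$.

\begin{lemma}\label{lem:euler dies}
The cochain $\psi_\chi(x,y,z)=-\chi(z)$ on $\Gamma_b$ satisfies $\delta\psi_\chi=\pi^*w_\chi$. In particular $\pi^*\varepsilon_\chi=0$.
\end{lemma}
\begin{proof}
We have $\delta\psi_\chi(g,g')=\psi_\chi(g')-\psi_\chi(gg')+\psi_\chi(g)=\chi(b(x,y'))$.
\end{proof}

The definitions of $w_\chi$, $\varepsilon_\chi$ and $\psi_\chi$, and the lemma, apply equally to additive maps $\chi$ from $Z$ to any coefficient ring.

For a commutative ring $A$, let $\Heis_n(A)$ be the group defined by the formula above with $X=Y=A^n$, $Z=A$ and $b(x,y)=\sum_i x_iy_i$.

\begin{definition}
Let $F$ be a number field of degree $d$ with ring of integers $\OO$, and let $n\geq1$. The \emph{Heisenberg manifold} $N_n(F)$ is the nilmanifold with group $\Heis_n(\OO)$. It has dimension $(2n+1)d$.
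\end{definition}

Let $p$ be a prime unramified in $F$. Then $p$ is unramified in the normal closure of $F$, so there is a finite unramified extension of $\Q_p$ into which $F$ has $d$ embeddings. We fix one and call its ring of integers $W$. It is a discrete valuation ring with maximal ideal $pW$, finite and free over $\Z_p$. Let $\Sigma$ be the set of the $d$ ring homomorphisms $\OO\to W$. Every prime $\pp$ of $\OO$ above $p$ is of the form $\sigma^{-1}(pW)$ for some $\sigma\in\Sigma$.

Composing the coordinates of $\OO^n\oplus\OO^n$ with $\sigma\in\Sigma$ gives classes $x_i^\sigma,y_i^\sigma\in H^1(B;W)$. We let $\Lambda_\sigma$ be the $W$-subalgebra they generate and put
\[\omega_\sigma=\sum_{i=1}^n x_i^\sigma y_i^\sigma\in\Lambda_\sigma.\]
For $a\in\OO$ we write $\varepsilon_a\in H^2(B;\Z)$ for the class $\varepsilon_\chi$ with $\chi(z)=\Tr_{F/\Q}(az)$.

\begin{lemma}\label{lem:diagonal}
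The set $\Sigma$ is a basis of the $W$-module $\Hom(\OO,W)$. Each $\Lambda_\sigma$ is the exterior algebra on its $2n$ generators, and $H^\bullet(B;W)=\bigotimes_{\sigma}\Lambda_\sigma$. In this ring $\varepsilon_\sigma=\omega_\sigma$ and
\begin{equation}\label{eq:euler}
\varepsilon_a=\sum_{\sigma\in\Sigma}\sigma(a)\,\omega_\sigma.
\end{equation}
\end{lemma}
\begin{proof}
If $e_1,\dots,e_d$ is a basis of $\OO$, then $\det(\sigma(e_k))^2$ is the discriminant of $F$, which is a unit in $W$. This proves the first claim. It follows that the $x_i^\sigma,y_i^\sigma$ form a basis of $H^1(B;W)$, which proves the second. Since $\sigma$ is multiplicative, $w_\sigma=\sum_i x_i^\sigma\cup y_i^\sigma$. Finally, \eqref{eq:euler} follows from $\Tr_{F/\Q}(az)=\sum_\sigma\sigma(a)\sigma(z)$.
\end{proof}

\section{The Atiyah--Hirzebruch spectral sequence}\label{sec:ahss}

The material in this section is standard \cite{AH61,Mau63,Ada74}. Let $M$ be a finite complex, let $ku$ be connective $K$-theory and let $t\in ku^{-2}(\mathrm{pt})$ be the Bott class. There is a natural exact sequence
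\[\cdots\to ku^{m+2}(M)\stackrel{t}{\longrightarrow}ku^m(M)\stackrel{\rho}{\longrightarrow}H^m(M;\Z)\longrightarrow ku^{m+3}(M)\to\cdots.\]
The spectral sequence of this exact couple is the Atiyah--Hirzebruch spectral sequence, with its rows identified by Bott periodicity. It starts from $H^\bullet(M;\Z)$, its $s$-th differential $d_{2s+1}$ has degree $2s+1$, and its limit is the graded group of a finite filtration of $K^\bullet(M)$. As for any exact couple, the classes which become boundaries in the first $s$ steps form the subgroup
\begin{equation}\label{eq:boundaries}
I_s(M)=\rho(\ker t^s)\subset H^\bullet(M;\Z),
\end{equation}
and $I_s(M)/I_{s-1}(M)$ is the image of $d_{2s+1}$. All of this commutes with tensoring by $\Z_p$ or $W$, as these rings are flat over $\Z$.

\begin{definition}
The spectral sequence \emph{collapses at $p$} if all its differentials vanish after tensoring with $\Z_p$.
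\end{definition}

\begin{lemma}\label{lem:adams}
After tensoring with $\Z_p$, the following hold.
\begin{itemize}
\item The group $I_s(M)$ is annihilated by $\prod_{i=1}^s\big((p+1)^i-1\big)$. In particular it is finite.
\item The differential $d_{2s+1}$ vanishes unless $p-1$ divides $s$.
\end{itemize}
\end{lemma}
\begin{proof}
For $\ell$ prime to $p$, the Adams operation $\psi^\ell$ is a stable operation in $p$-local $K$-theory. In the bigraded spectral sequence it acts on the row $H^\bullet(M;\pi_{2i}K)$ as multiplication by $\ell^i$. The differential $d_{2s+1}$ commutes with $\psi^\ell$ and increases $i$ by $s$, so $(\ell^s-1)d_{2s+1}=0$. Take $\ell=p+1$ for the first claim, and a primitive root modulo $p$ for the second.
\end{proof}

So the first differential that can be nonzero at $p$ is $d_{2p-1}$. It is a stable operation of degree $2p-1$ in $p$-local integral cohomology, hence a multiple of $\beta P^1$. Here $P^1$ is the reduced power applied to the reduction modulo $p$, with $P^1=Sq^2$ if $p=2$, and $\beta$ is the integral Bockstein.

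A nonzero differential can always be seen in the abstract group $K^\bullet(M)$. The same count is used in \cite{Dee23}.

\begin{lemma}\label{lem:torsion}
If the spectral sequence does not collapse at $p$, then the $p$-primary torsion subgroup of $K^\bullet(M)$ has smaller order than that of $H^\bullet(M;\Z)$.
\end{lemma}
\begin{proof}
Tensor with $\Z_p$. On each page the image $I$ of the differential is finite. If $C$ is the kernel, the torsion subgroup of the next page $C/I$ is therefore $\mathrm{Tors}(C)/I$. So the order of the torsion never increases from one page to the next, and it decreases whenever $I\neq0$. Finally, the torsion subgroup of a finitely filtered group has order at most that of the torsion subgroup of the associated graded group.
\end{proof}

\section{Cohomology}\label{sec:cohomology}

From now until the end of Section \ref{sec:comparison}, $p$ is unramified in $F$ and $N=N_n(F)$. We first show that the cochains of $N$ with coefficients in $W$ behave like those of a product.

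For $\sigma\in\Sigma$, let $C_\sigma=\Lambda_\sigma\oplus z_\sigma\Lambda_\sigma$, where $z_\sigma$ has degree one, with differential
\[d(\eta+z_\sigma\eta')=\omega_\sigma\eta'.\]
Fix an order on $\Sigma$ and let $C=\bigotimes_\sigma C_\sigma$. This complex contains $H^\bullet(B;W)=\bigotimes_\sigma\Lambda_\sigma$ as a module of cocycles.

\begin{theorem}\label{theo:cohomology}
There is an isomorphism of graded $W$-modules $H^\bullet(C)\cong H^\bullet(N;W)$ which sends the class of $\eta\in H^\bullet(B;W)$ to $\pi^*\eta$. In particular, as graded groups,
\[H^\bullet(N_n(F);\Z_p)\cong H^\bullet(N_n(\Q)^d;\Z_p).\]
\end{theorem}
\begin{proof}
We use normalised cochains with values in $W$ on the groups $\Gamma=\Heis_n(\OO)$ and $\Gamma/Z=\OO^{2n}$. Since $\Lambda_\sigma$ is free, we can choose a linear map $r_\sigma$ which assigns to each $\eta\in\Lambda_\sigma$ a cocycle on $\Gamma/Z$ representing it. The cocycles $r_\sigma(\omega_\sigma\eta)$ and $w_\sigma\cup r_\sigma(\eta)$ are cohomologous, so we can also choose a linear map $h_\sigma$ of degree one with
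\[\delta h_\sigma(\eta)=r_\sigma(\omega_\sigma\eta)-w_\sigma\cup r_\sigma(\eta).\]
Define a map from $C_\sigma$ to the cochains on $\Gamma$ by
\[\Phi_\sigma(\eta)=\pi^*r_\sigma(\eta),\qquad
\Phi_\sigma(z_\sigma\eta)=\psi_\sigma\cup\pi^*r_\sigma(\eta)+\pi^*h_\sigma(\eta).\]
By Lemma \ref{lem:euler dies}, $\delta\Phi_\sigma(z_\sigma\eta)=\Phi_\sigma(\omega_\sigma\eta)$, so this is a cochain map. The cup product of the $\Phi_\sigma$, in the chosen order, is a cochain map $\Phi$ defined on $C$, and it has the stated effect on $H^\bullet(B;W)$.

Filter $C$ by the degree in $H^\bullet(B;W)$. Its differential raises the filtration by two, so the second page of its spectral sequence is $C$ itself. Give the cochains on $\Gamma$ the filtration of Hochschild and Serre \cite{HS53}, in which a cochain has filtration at least $s$ if it vanishes whenever fewer than $s$ of its arguments lie outside $Z$. This filtration is multiplicative. Since $Z$ is central and free abelian, the second page is the algebra
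\[H^\bullet(B;W)\otimes\wedge^\bullet\Hom(\OO,W).\]
The cochain $\psi_\sigma$ represents $-\sigma\in\Hom(\OO,W)$ on this page, and $\pi^*h_\sigma(\eta)$ has filtration at least $\deg\eta+1$. Hence $\Phi$ preserves the filtrations, and on the second page it is the algebra map which fixes $H^\bullet(B;W)$ and sends $z_\sigma$ to $-\sigma$. This is an isomorphism by Lemma \ref{lem:diagonal}. The filtrations are finite in each degree, so $\Phi$ is a quasi-isomorphism.

The complex $C_\sigma$ depends only on $n$ and $W$, and by the case $F=\Q$ it computes the cohomology of $N_n(\Q)$. By the K\"unneth theorem, $N_n(F)$ and $N_n(\Q)^d$ have isomorphic cohomology over $W$. Finitely generated $\Z_p$-modules which become isomorphic over $W$ have the same rank and elementary divisors, so the last claim follows.
\end{proof}

Next we find where torsion starts. The two lemmas below could be read off from \cite{LP96} and from Wilson's diagonal form for inclusion matrices \cite{Wil90}, but direct proofs are short. Fix $\sigma\in\Sigma$ and write
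\[u_i=x_i^\sigma y_i^\sigma,\qquad u_J=\prod_{i\in J}u_i,\qquad
\gamma_m=\sum_{|J|=m}u_J=\frac{\omega_\sigma^m}{m!}.\]

\begin{lemma}\label{lem:no torsion}
If $n\leq 2p-2$, then $H^\bullet(N;\Z)$ has no $p$-torsion.
\end{lemma}
\begin{proof}
By Theorem \ref{theo:cohomology} and the K\"unneth theorem, it is enough to show that the cokernel of $\omega_\sigma$ on $\Lambda_\sigma$ is free. Since $u_ix_i^\sigma=u_iy_i^\sigma=0$, this operator is a direct sum of copies of multiplication by $\omega=u_1+\dots+u_m$ on the rings
\[R_m=W[u_1,\dots,u_m]/(u_1^2,\dots,u_m^2),\qquad m\leq n.\]
Let $R_m^i$ be the span of the $u_J$ with $|J|=i$. We show that $\omega\colon R_m^i\to R_m^{i+1}$ has maximal rank modulo $p$.

The transpose of this map is $\omega\colon R_m^{m-i-1}\to R_m^{m-i}$, so it is enough to prove injectivity modulo $p$ when $2i+1\leq m$. A nonzero element of $R_m^i/p$ stays nonzero when all but a suitable $2i+1$ of the variables are set to zero. We may therefore assume that $m=2i+1$.

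Let $D(u_J)=\sum_{l\in J}u_{J\setminus\{l\}}$. Then $D\omega-\omega D=m-2k$ on $R_m^k$. In characteristic zero, the nonzero eigenvalues of $\omega D$ on $R_m^k$ are eigenvalues of $D\omega$ on $R_m^{k-1}$. By induction, each eigenvalue of $D\omega$ on $R_m^i$ has the form
\[(m-2i)+(m-2i+2)+\dots+(m-2i+2l)=(l+1)^2,\qquad 0\leq l\leq i.\]
As $2i+1\leq 2p-2$, we have $l+1<p$. So the determinant of the integer matrix $D\omega$ is prime to $p$, and $\omega$ is injective modulo $p$.
\end{proof}

For larger $n$ we need specific torsion classes. Let
\[\alpha=\prod_{\tau\neq\sigma}x_1^\tau\cdots x_n^\tau\in H^{n(d-1)}(B;W).\]
This class is chosen so that
\begin{equation}\label{eq:alpha}
\alpha\,\omega_\tau=0\qquad\mbox{for all }\tau\neq\sigma.
\end{equation}

\begin{lemma}\label{lem:order}
Let $m=p^j$ with $j\geq1$ and suppose that $n\geq 2m-1$. Then the class $\pi^*(\alpha\gamma_m)\in H^\bullet(N;W)$ has order $p^j$.
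\end{lemma}
\begin{proof}
By Theorem \ref{theo:cohomology} we can work in $C$. Since $m\gamma_m=\omega_\sigma\gamma_{m-1}$, the order divides $m$.

For the converse we define linear maps $\lambda_\tau\colon\Lambda_\tau\to W/p^j$ which vanish on $\omega_\tau\Lambda_\tau$. For $\tau\neq\sigma$, let $\lambda_\tau$ be the coefficient of $x_1^\tau\cdots x_n^\tau$. It vanishes on multiples of $\omega_\tau$ because each of their monomials contains some $y_i^\tau$. Let $\lambda_\sigma$ take the value $1$ on each $u_J$ with $|J|=m$ and $J\subset\{1,\dots,2m-1\}$, and the value $0$ on all other basis monomials. If $\mu$ is a monomial, then $\omega_\sigma\mu$ involves one of these $u_J$ only when $\mu=\pm u_{J'}$ with $|J'|=m-1$ and $J'\subset\{1,\dots,2m-1\}$. In that case
\[\lambda_\sigma(\omega_\sigma u_{J'})=(2m-1)-(m-1)=m=0\quad\mbox{in }W/p^j.\]

The tensor product of the $\lambda_\tau$, extended by zero on all terms containing some $z_\tau$, is thus a linear map $C\to W/p^j$ which vanishes on coboundaries. Its value on $\alpha\gamma_m$ is $\pm\binom{2m-1}{m}$. By Lucas' theorem, $\binom{2p^j-1}{p^j}\equiv1$ modulo $p$, so this value is a unit.
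\end{proof}

\section{Existence of differentials}\label{sec:existence}

Nothing in the previous section depends on how $p$ factors in $\OO$. The factorisation enters when we ask whether the classes of Lemma \ref{lem:order} survive to $K$-theory.

We need the connective $K$-theory of the torus $B$. By the K\"unneth theorem and the case of a circle, the Chern character gives an isomorphism of rings
\[ku^\bullet(B)\cong H^\bullet(B;\Z)[t],\]
under which $\rho$ sets $t=0$. A complex line bundle $L$ has a natural Euler class $c(L)\in ku^2$. It satisfies $t\,c(L)=[L]-1$ and vanishes when $L$ is trivial. On $B$ we therefore have
\begin{equation}\label{eq:ku euler}
c(L)=\sum_{i\geq1}t^{i-1}\frac{c_1(L)^i}{i!}.
\end{equation}

\begin{theorem}[Existence of differentials]\label{theo:existence}
Suppose that $\OO$ has a prime $\pp$ above $p$ of residue degree $f$. Let $1\leq j<f$ and $n\geq 2p^j-1$. Then $I_{p^j-1}(N)$ contains an element of order $p^j$ and degree $n(d-1)+2p^j$. That is, a class of order $p^j$ is killed by the differentials $d_r$ with $r\leq 2p^j-1$.
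\end{theorem}
\begin{proof}
Put $m=p^j$. Choose $\sigma\in\Sigma$ with $\sigma^{-1}(pW)=\pp$ and use it to define $\alpha$ and the $\gamma_i$.

For $a\in\OO$, let $L_a$ be the line bundle on $B$ with first Chern class $\varepsilon_a$. By Lemma \ref{lem:euler dies} the bundle $\pi^*L_a$ is trivial, so $\pi^*c(L_a)=0$. By \eqref{eq:euler} and \eqref{eq:alpha} we have $\alpha\,\varepsilon_a^i=\sigma(a)^i\alpha\,\omega_\sigma^i$. Hence \eqref{eq:ku euler} gives
\begin{equation}\label{eq:relation}
\alpha\,c(L_a)=\sum_{i\geq1}\sigma(a)^i\,t^{i-1}\,\alpha\gamma_i
\end{equation}
in the torsion-free ring $ku^\bullet(B)\otimes W=H^\bullet(B;W)[t]$.

The field $\OO/\pp$ has $p^f>m$ elements, so we can pick $a_1,\dots,a_m\in\OO$ which are nonzero and pairwise distinct modulo $\pp$. The Vandermonde matrix $(\sigma(a_l)^i)_{1\leq i,l\leq m}$ is then invertible over $W$. So there are $\kappa_1,\dots,\kappa_m\in W$ with
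\[\sum_l\kappa_l\,\sigma(a_l)^i=0\quad\mbox{for }1\leq i<m,\qquad\sum_l\kappa_l\,\sigma(a_l)^m=1.\]
The corresponding combination of the identities \eqref{eq:relation} reads
\[\sum_l\kappa_l\,\alpha\,c(L_{a_l})=t^{m-1}\,\Xi,\]
where $\Xi\in ku^{n(d-1)+2m}(B)\otimes W$ and $\rho(\Xi)=\alpha\gamma_m$. The left hand side pulls back to zero, so $t^{m-1}\pi^*\Xi=0$. By \eqref{eq:boundaries},
\[\pi^*(\alpha\gamma_m)=\rho(\pi^*\Xi)\in I_{m-1}(N)\otimes W.\]
This class has order $p^j$ by Lemma \ref{lem:order}. So, in this degree, the finite group $I_{m-1}(N)\otimes\Z_p$ is not annihilated by $p^{j-1}$, and it contains an element of order $p^j$.
\end{proof}

The case $j=1$ identifies a specific differential, and large $j$ produces long ones.

\begin{corollary}\label{cor:first}
If $p$ does not split completely in $F$ and $n\geq 2p-1$, then $d_{2p-1}$ is nonzero at $p$. In particular $\beta P^1$ is nonzero on $H^\bullet(N;\Z)$.
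\end{corollary}
\begin{proof}
As $p$ is unramified, some prime above it has residue degree at least two. By Theorem \ref{theo:existence}, $I_{p-1}(N)\otimes\Z_p\neq0$. By Lemma \ref{lem:adams}, all differentials shorter than $d_{2p-1}$ vanish at $p$.
\end{proof}

\begin{corollary}\label{cor:long}
For every prime $p$ and every $s$ there is a two-step nilmanifold with a differential $d_r$, $r>2s+1$, which is nonzero at $p$.
\end{corollary}
\begin{proof}
Choose $j$ with $p^j>\prod_{i=1}^s((p+1)^i-1)$. Let $F$ be defined by a monic integer polynomial of degree $j+1$ which is irreducible modulo $p$. Then $p$ is unramified and inert in $F$. For $n=2p^j-1$, Theorem \ref{theo:existence} gives a class of order $p^j$ which is killed in the spectral sequence. By Lemma \ref{lem:adams} it does not lie in $I_s(N)$.
\end{proof}

\section{The comparison of $K$-theory and cohomology}\label{sec:comparison}

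We can now decide, at every unramified prime, whether the two theories agree.

\begin{theorem}\label{theo:comparison}
Let $F$ be a number field, let $p$ be a prime unramified in $F$ and let $N=N_n(F)$. The following are equivalent:
\begin{enumerate}
\item[(i)] the groups $K^\bullet(N)\otimes\Z_p$ and $H^\bullet(N;\Z_p)$ are isomorphic;
\item[(ii)] the Atiyah--Hirzebruch spectral sequence of $N$ collapses at $p$;
\item[(iii)] $p$ splits completely in $F$, or $n\leq 2p-2$.
\end{enumerate}
When these conditions fail, the $p$-primary torsion of $K^\bullet(N)$ has smaller order than that of $H^\bullet(N;\Z)$.
\end{theorem}
\begin{proof}[Start of the proof of Theorem \ref{theo:comparison}]
Lemma \ref{lem:torsion} gives the last claim and shows that (i) implies (ii). Corollary \ref{cor:first} shows that (ii) implies (iii).

If $n\leq 2p-2$, then $H^\bullet(N;\Z_p)$ is free by Lemma \ref{lem:no torsion}. The differentials have finite image, so they vanish at $p$, and $K^\bullet(N)\otimes\Z_p$ is free of the same rank. It remains to prove (i) when $p$ splits completely. We do so by reduction to the rational field.
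\renewcommand{\qedsymbol}{}
\end{proof}

For one factor, the next lemma is the agreement between \cite{LP96} and \cite{ALP99}. It can be proved without computing either side.

\begin{lemma}\label{lem:rational}
For all $n$ and $d$, the groups $K^\bullet(N_n(\Q)^d)$ and $H^\bullet(N_n(\Q)^d;\Z)$ are isomorphic.
\end{lemma}
\begin{proof}
The manifold $N_n(\Q)$ is a circle bundle over $T^{2n}$. Let $\Lambda$ be the exterior algebra over $\Z$ on $x_1,y_1,\dots,x_n,y_n$, which is both the cohomology and the $K$-theory of $T^{2n}$. Put $u_i=x_iy_i$. Up to units, the Euler class is $\omega=\sum_iu_i$ in cohomology and $e^\omega-1=\prod_i(1+u_i)-1$ in $K$-theory. In each theory the Gysin sequence presents the group we want as an extension of the kernel of the Euler class by its cokernel. The kernel is free, so the extension splits.

Define a ring homomorphism $\phi\colon\Lambda\to\Lambda$ by
\[\phi(x_i)=x_i\prod_{l<i}(1+u_l),\qquad\phi(y_i)=y_i.\]
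It is well defined because these elements are odd, and invertible because it is the identity up to terms of higher degree. The sum
\[\phi(\omega)=\sum_iu_i\prod_{l<i}(1+u_l)\]
telescopes to $e^\omega-1$. So $\phi$ identifies the two kernels and the two cokernels, preserving parity. This gives an isomorphism of $\Z/2$-graded groups for $d=1$.

The K\"unneth sequence in $K$-theory \cite{Ati62} splits \cite{Bod79}. The $K$-theory and the cohomology of a product are thus given by the same formula in terms of the $\Z/2$-graded groups of the factors, and the lemma follows by induction on $d$.
\end{proof}

\begin{lemma}\label{lem:completion}
If $p$ splits completely in $F$, then $K^\bullet(N_n(F))\otimes\Z_p\cong K^\bullet(N_n(\Q)^d)\otimes\Z_p$.
\end{lemma}
\begin{proof}
Let $A$ be either $\OO$ or $\Z^d$. A normal subgroup of $p$-power index in $\Heis_n(A)$ contains, for some $k$, the $p^k$-th powers of all elements $(x,0,0)$, $(0,y,0)$ and $(0,0,z)$. These generate the kernel of the map to $\Heis_n(A/p^k)$. So the pro-$p$ completion of $\Heis_n(A)$ is $\Heis_n(A\otimes\Z_p)$. Since $p$ splits completely, $\OO\otimes\Z_p\cong\Z_p^d$, and the two fundamental groups have the same completion $\widehat\Gamma$.

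For a finitely generated nilpotent group $\Gamma$ with pro-$p$ completion $\widehat\Gamma$, the map $K(\Gamma,1)\to K(\widehat\Gamma,1)$ is an isomorphism in homology modulo $p$ \cite[Chapter VI]{BK72}. It is therefore an isomorphism in $p$-complete $K$-theory, which for a finite complex is $K^\bullet\otimes\Z_p$.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{theo:comparison}]
Suppose that $p$ splits completely. Lemma \ref{lem:completion}, Lemma \ref{lem:rational} and Theorem \ref{theo:cohomology} give in turn
\[K^\bullet(N)\otimes\Z_p\cong K^\bullet(N_n(\Q)^d)\otimes\Z_p\cong H^\bullet(N_n(\Q)^d;\Z_p)\cong H^\bullet(N;\Z_p).\qedhere\]
\end{proof}

\subsection{$C^*$-algebraic interpretation}

If $\Gamma$ is the fundamental group of a nilmanifold $N$, then $K_i(C^*\Gamma)\cong K^{i+\dim N}(N)$ \cite{Ros84}, while $H_i(\Gamma;\Z)\cong H^{\dim N-i}(N;\Z)$ by Poincar\'e duality. Our results therefore have the following consequence.

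\begin{corollary}
Let $\OO$ be the ring of integers of a number field $F$. The groups $K_\bullet(C^*\Heis_n(\OO))$ and $H_\bullet(\Heis_n(\OO);\Z)$ are isomorphic for all $n$ if $F=\Q$, and for at most finitely many $n$ otherwise.
\end{corollary}
\begin{proof}
The first claim is Lemma \ref{lem:rational}. If $F\neq\Q$, then by Chebotarev's theorem some unramified prime $p$ does not split completely. Theorem \ref{theo:comparison} then applies to all $n\geq 2p-1$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}\label{ex:eisenstein}
Let $\OO=\Z[\zeta]$, where $\zeta$ is a primitive cube root of unity, and let $n=3$. Then $N$ is a compact quotient of the complex Heisenberg group of complex dimension seven, and the prime $2$ is inert. With $W=\Z_2[\zeta]$, the identities \eqref{eq:relation} for $a=1$ and $a=\zeta$ say that
\[\alpha(\omega_\sigma+t\gamma_2+t^2\gamma_3)\qquad\mbox{and}\qquad\alpha(\zeta\omega_\sigma+\zeta^2t\gamma_2+t^2\gamma_3)\]
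vanish on $N$. Since $\zeta^2-\zeta$ is a unit in $W$, eliminating $\omega_\sigma$ shows that the class $\pi^*\big(\alpha(u_1u_2+u_1u_3+u_2u_3)\big)$, of order two, is a boundary. So $\beta Sq^2\colon H^4(N;\Z)\to H^7(N;\Z)$ is nonzero on this $14$-dimensional nilmanifold.
\end{example}

\begin{example}\label{ex:quadratic}
Every prime $p$ is inert in some quadratic field $F$. Then $N_{2p-1}(F)$ has dimension $8p-2$ and its spectral sequence does not collapse at $p$. For $p=3$ one can take the Gaussian integers. The linear growth in $p$ cannot be improved, since by Lemma \ref{lem:adams} the spectral sequence of any complex of dimension less than $2p-1$ collapses at $p$.
\end{example}

\begin{example}[Prescribed primes]
Let $S$ be a nonempty finite set of primes with largest element $P$, and put $n=2P-1$. By Dirichlet's theorem there is a prime $\ell>8P$ such that
\begin{itemize}
\item $\ell\equiv5$ modulo $8$ if $2\in S$, and $\ell\equiv1$ modulo $8$ otherwise;
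\item for odd primes $p\leq P$, $\ell$ is a square modulo $p$ if and only if $p\notin S$.
\end{itemize}
Only $\ell$ ramifies in $F=\Q(\sqrt\ell)$. The primes in $S$ are inert and satisfy $n\geq 2p-1$. The other primes up to $P$ split, and the primes beyond $P$ satisfy $n\leq 2p-2$. At $\ell$ the spectral sequence collapses because $\dim N_n(F)<2\ell-1$. By Theorem \ref{theo:comparison}, the spectral sequence of $N_n(F)$ fails to collapse exactly at the primes in $S$.
\end{example}

\begin{example}[Steenrod's problem]
Let $p$ be odd and let $N$ be as in Example \ref{ex:quadratic}. By Corollary \ref{cor:first} there is $u\in H^\bullet(N;\Z)$ with $\beta P^1u\neq0$. Thom's criterion \cite{Tho54} shows that the Poincar\'e dual of $u$ is not the image of the fundamental class of any closed oriented smooth manifold. Indeed, otherwise a suspension of $u$ would be pulled back from the Thom class of some $MSO(k)$. The integral cohomology of that space has no odd torsion, so $\beta P^1u$ would vanish. On a torus, in contrast, every homology class is represented by a union of subtori.
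\end{example}

\section{$K$-theory from the T-dual}\label{sec:dual}

Theorem \ref{theo:comparison} says what the $K$-theory of $N_n(F)$ is not. For quadratic fields T-duality lets us say what it is. We use the following case of the T-duality isomorphism, due to Bouwknegt, Evslin and Mathai for circle bundles.

\begin{theorem}[\cite{BEM04,BRS06}]\label{theo:T-duality}
Let $E\to B$ be a principal $T^k$-bundle over a closed manifold, with Euler classes $\varepsilon_1,\dots,\varepsilon_k$, and let $\theta_1,\dots,\theta_k$ be the standard basis of $H^1(T^k;\Z)$. Then $K^{\bullet+k}(E)$ is isomorphic to the $K$-theory of $B\times T^k$ twisted by the class $\sum_l\varepsilon_l\theta_l\in H^3(B\times T^k;\Z)$.
\end{theorem}

\begin{definition}
The \emph{dual} of $b\colon X\times Y\to Z$ is the bilinear map
\[\hat b\colon X\times Z^*\to Y^*,\qquad\hat b(x,\chi)(y)=\chi(b(x,y)).\]
\end{definition}

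\begin{proposition}\label{prop:same K}
The groups $K^\bullet(N_b)$ and $K^\bullet(N_{\hat b})$ are isomorphic, with a shift in parity by the rank of $Y\oplus Z$.
\end{proposition}
\begin{proof}
Choose bases and let $b_{ikl}$ be the coefficients of $b$. Let $T$ be the torus with fundamental group $X\oplus Y\oplus Z^*$, and let $x_i,y_k,\theta_l$ be the corresponding basis of $H^1(T;\Z)$. Up to sign, the Euler classes of $N_b$ are $\sum_{i,k}b_{ikl}x_iy_k$ and those of $N_{\hat b}$ are $\sum_{i,l}b_{ikl}x_i\theta_l$. So Theorem \ref{theo:T-duality} identifies the $K$-theory of each manifold with that of $T$ twisted by $\pm\sum b_{ikl}x_iy_k\theta_l$. The two signs are exchanged by the diffeomorphism of $T$ which is $-1$ on $X$.
\end{proof}

Projection to $Z^*$ is a homomorphism on $\Gamma_{\hat b}$ with abelian kernel $X\oplus Y^*$. It makes $N_{\hat b}$ a bundle over the torus with fundamental group $Z^*$. The fibre is the torus $T'$ with fundamental group $X\oplus Y^*$, and the monodromy of $\chi\in Z^*$ is the shear $(x,\eta)\mapsto(x,\eta-\hat b(x,\chi))$.

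\begin{theorem}\label{theo:dual}
Suppose that $Z$ has rank two, as is the case for the Heisenberg manifolds of a quadratic field. Then there are isomorphisms of groups
\[K^\bullet(N_b)\otimes\Z[\tfrac12]\;\cong\;\bigoplus_{i=0}^2H^i\big(Z^*;H^\bullet(T';\Z[\tfrac12])\big)\;\cong\;H^\bullet(N_{\hat b};\Z[\tfrac12]).\]
\end{theorem}
\begin{proof}
Invert $2$ throughout. By Proposition \ref{prop:same K} we may replace $N_b$ by $N_{\hat b}$. The Chern character identifies $K^\bullet(T')$ with $H^\bullet(T')$, compatibly with the monodromy. So the Leray--Serre spectral sequences of $N_{\hat b}\to T^2$, in $K$-theory and in cohomology, both have the middle group as their second page.

The automorphism $(x,\chi,\eta)\mapsto(-x,\chi,-\eta)$ induces an involution of $N_{\hat b}$ over $T^2$. On the second page it acts as $+1$ on terms of even fibre degree and as $-1$ on terms of odd fibre degree. The only possible differential goes from $i=0$ to $i=2$ and changes the parity of the fibre degree, so it vanishes.

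Now fix the total parity. The term with $i=1$ lies in one eigenspace of the involution and the terms with $i=0,2$ lie in the other, so the former splits off. What remains is an extension whose quotient is the term with $i=0$. That term is a submodule of $H^\bullet(T')$, hence free, and so this extension splits too. The argument applies to both theories.
\end{proof}

\begin{remark}
By Lemma \ref{lem:torsion}, the Atiyah--Hirzebruch spectral sequence of $N_{\hat b}$ then collapses at every odd prime. For odd $p$, the manifold of Example \ref{ex:quadratic} and its dual thus have the same $K$-theory and different integral cohomology, and the spectral sequence collapses at $p$ for only one of them.
\end{remark}

\section{Outlook}

We close with three questions that our arguments do not settle.

\begin{question}
What replaces Theorem \ref{theo:comparison} at a ramified prime?
\end{question}

At such a prime the embeddings of $F$ no longer form a basis as in Lemma \ref{lem:diagonal}, and we lose the product description of the cohomology.

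\begin{question}
Do the groups $K^\bullet(N_n(F))$, for all $n$, determine the Dedekind zeta function of $F$?
\end{question}

Their ranks determine the degree of $F$. By Theorems \ref{theo:cohomology} and \ref{theo:comparison} they then determine, with finitely many exceptions, the primes that split completely, and hence the normal closure of $F$. Theorem \ref{theo:existence} suggests that they are also sensitive to the residue degrees.

\begin{question}
What is the smallest dimension of a nilmanifold whose $K$-theory is not isomorphic to its integral cohomology?
\end{question}

By Example \ref{ex:eisenstein} it is at most $14$. Smaller examples might come from higher step, or from extension problems in a spectral sequence that collapses.

\end{document}
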